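\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\UH{{\mathbb H}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Meromorphic functions of prescribed growth]{Meromorphic functions of prescribed growth with three and four singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an error $O(\log r)$, all Nevanlinna characteristics of transcendental meromorphic functions with finitely many singular values. For three singular values they are the functions $\frac{\sqrt3}{2\pi}\log^2r+\psi(\log r)$ with $\psi$ convex and increasing. There is no exceptional set, and the error term is best possible. For four singular values we also find all the ways in which the order can depend on the position of these values.
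\end{abstract}

\maketitle

\section{Introduction}

The \emph{singular values} of a transcendental meromorphic function $f$ in $\C$ are its critical values together with its asymptotic values, that is, its limits along curves tending to infinity. If they form a finite set $A$ in the sphere $\OC$, then $f$ is a covering over $\OC\setminus A$, and $f$ is said to belong to the Speiser class $\mathcal S$. Such functions are rigid. When $|A|=3$, the labelled Speiser graph determines $f$ up to an affine change of the variable, so no continuous parameters are left to adjust.

The growth of $f$ is measured by the Nevanlinna characteristic $T(r,f)$, see \cite{GO,Ne}. It is an increasing convex function of $\log r$. By a theorem of Clunie \cite{Cl}, every such function that is not $O(\log r)$ is asymptotic to a characteristic. We ask what replaces this statement in the class $\mathcal S$.

The two extremes of growth are understood. Langley \cite{L1,L2} proved that $\liminf T(r,f)/\log^2r>0$ for $f\in\mathcal S$, that this limit can be arbitrarily small for four singular values, and that it has an absolute lower bound for three. Eremenko \cite{Er} showed that the best such bound is $\sqrt3/(2\pi)$. (It is quoted as $\sqrt3/\pi$ in \cite{Me}.) At the other extreme, Merenkov \cite{Me} constructed functions with three singular values, even entire ones, whose characteristic exceeds any given function. In between, every finite order occurs in $\mathcal S$, see Aspenberg and Cui \cite{AC}, and Bishop's quasiconformal folding \cite{B1} produces many further examples.

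Here we describe all the characteristics that occur. If $|A|=3$, put $c(A)=\sqrt3/(2\pi)$. If $|A|=4$, the double cover of the sphere branched over $A$ is a torus $\C/(\Z+\tau\Z)$, where we choose $\tau$ in the standard fundamental domain of the modular group. In this case put $c(A)=1/(2\pi\im\tau)$.

\begin{theorem}\label{T:1}
Let $A\subset\OC$ consist of three or four points, and let $M(r)$, $r\ge1$, be a real function. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a transcendental meromorphic function $f$ with singular values in $A$ such that
$$T(r,f)=M(r)+O(\log r),\qquad r\to\infty.$$
\item[(b)] There is an increasing convex function $\psi$ such that
$$M(r)=c(A)\log^2r+\psi(\log r)+O(\log r),\qquad r\to\infty.$$
\end{enumerate}
\end{theorem}

In particular, for every meromorphic function $g$ there is an $f$ with singular values $0,1,\infty$ such that
$$T(r,f)=T(r,g)+\frac{\sqrt3}{2\pi}\log^2r+O(\log r).$$
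This holds for all large $r$, however fast or irregular the growth of $g$ may be. The theorem also gives the answer for the whole Speiser class.

\begin{corollary}\label{C:1}
There is $f\in\mathcal S$ with $T(r,f)=M(r)+O(\log r)$ if and only if $M(r)=c\log^2r+\psi(\log r)+O(\log r)$ for some $c>0$ and some increasing convex $\psi$. Four singular values always suffice.
\end{corollary}

\begin{theorem}\label{T:2}
For every $A$ as in Theorem~\ref{T:1} there is an increasing convex $\psi$ such that no function with singular values in $A$ satisfies $T(r,f)=c(A)\log^2r+\psi(\log r)+o(\log r)$.
\end{theorem}

With four singular values the Speiser graph no longer determines $f$. Up to affine and M\"obius changes of the variables, the functions with a given graph form a family $f_\tau$, where $\tau$ ranges over the upper half-plane $\UH$; see Section~\ref{S:order}. K\"unzi \cite{Ku} found that the order of $f_\tau$ can depend on $\tau$. Epstein and Rempe-Gillen \cite{ER} raised the same question for entire functions, and Bishop \cite{B2} gave an entire example. We determine all possible dependences in the meromorphic case.

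\begin{theorem}\label{T:3}
A function $\rho\colon\UH\to(0,\infty)$ is the order of $f_\tau$, for some Speiser graph of a meromorphic function with four singular values, if and only if $1/\rho$ is the pointwise infimum of a family of positive harmonic functions.
\end{theorem}

The same class of functions describes the reciprocal of the packing dimension under holomorphic motions, by a theorem of Fuhrer, Ransford and Younsi \cite{FRY}. Our proof of necessity is modelled on theirs.

The implication (a)$\Rightarrow$(b) in Theorem~\ref{T:1} is Eremenko's length--area argument \cite{Er}. The new part is the converse. If $\psi'$ jumps by $m$ at $t$, then about $m$ sheets must be placed extremely close to the circle $\log|z|=t$. Here $m$ may be arbitrarily large in terms of everything that came before, and there may be almost no spare area inside that circle. Moreover, every change in the Speiser graph moves all the sheets placed earlier. We deal with this by building a tree of finer and finer patches, one scale at a time, reading off their true positions at each step. The bulk of the area is put at the leaves of the tree, in the ``books'' used by Merenkov \cite[Section~6]{Me}. The idea of confining the dilatation to a thin layer between two tilings comes from \cite{B1}. Constructions of equilateral triangulations in stages appear in \cite{BR,BLU}.

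We do not treat entire functions, which are subject to further restrictions. Nor do we find the sharp constant for a given set of five or more points.

\section{Flat metrics and tilings}

Until Section~\ref{S:order} we fix $A$, and put $k=3$ if $|A|=3$ and $k=2$ if $|A|=4$. We write $D(c,r)$ for an open disc.

There is an elliptic function $P$ with critical values $A$ that identifies $\OC$ with the quotient of $\C$ by the group generated by a lattice $\Lambda$ and the rotation of order $k$ about $0$. For $k=3$ the lattice is hexagonal. We scale so that $\Lambda=2\pi i(\Z+\tau\Z)$ and $2\pi i$ is a shortest vector. The Euclidean metric descends to the \emph{flat metric} on $\OC$, of total area $\mathfrak a=4\pi^2\im\tau/k$. Put
$$\kappa=2\pi/\mathfrak a=2c(A).$$
For a map $F$ to the sphere, let $\mu_F$ be the pull-back of the flat area divided by $\mathfrak a$. Thus $\mu_F$ counts sheets. For $f$ meromorphic in $\C$ let $V(t)=\mu_f\{|z|<e^t\}$. The flat area has continuous local potentials, so averaging the First Main Theorem gives
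\begin{equation}\label{E:T}
T(e^t,f)=\int_0^tV(x)\,dx+O(1).
\end{equation}

The points of $P^{-1}(A)$ are called \emph{vertices}. They form a lattice with minimal distance $\delta=2\pi/|1-e^{2\pi i/k}|\ge\pi$. They are the vertices of a tiling of $\C$, by equilateral triangles if $k=3$, and by parallelograms with sides $\pi i$ and $\pi i\tau$ if $k=2$. The edges are mapped by $P$ to the sides of a Jordan curve $\mathcal L$ through $A$. Each tile is mapped homeomorphically onto one of the two \emph{hemispheres} bounded by $\mathcal L$.

We call a continuous map of an oriented surface to $\OC$ \emph{tiled} if the surface has a locally finite decomposition into polygons, each mapped by an orientation-preserving homeomorphism onto a hemisphere, with corners going to $A$. A tiled map of a surface without boundary is a covering over $\OC\setminus A$.

The function $P$ is defined on the cylinder $\C/2\pi i\Z$, where $\mu_P$ has mass $\kappa$ per unit length. At regular intervals the cylinder is encircled by paths of two edges, which we call \emph{waists}. Both edges of a waist cover the same side of $\mathcal L$. Take the half-cylinder to the right of a waist and glue these two edges together. The resulting surface is conformally a plane, and $P$ descends to a tiled meromorphic function $f_0$ on it. Near infinity $f_0=P(\log(1/\xi))$, where $\xi$ is a local coordinate vanishing at $\infty$. Hence $V(t)=\kappa t+O(1)$ for $f_0$.

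\section{The lower bound}

Let $\varrho(\zeta)$ be the norm, in the flat metric, of the derivative of $f(e^\zeta)$, where $\zeta=t+i\theta$.

\begin{lemma}\label{L:low}
If $f$ is transcendental with singular values in $A$, then for almost all large $t$,
$$\int_0^{2\pi}\varrho\,d\theta\ge2\pi\qquad\text{and}\qquad V'(t)\ge\kappa.$$
\end{lemma}

\begin{proof}
We first show that a loop in $\OC\setminus A$ of flat length $L<2\pi$ is freely homotopic there to a loop in a small disc about a point of $A$. Lift it by $P$ to a path from $y_0$ to $gy_0$, where $g$ is in the group. Since $L<2\pi$, the element $g$ is not a nontrivial translation. If $g$ is the identity, the lifted loop has diameter less than $\delta$. Its convex hull then contains at most one vertex, and we shrink it inside the hull. If $g$ is a rotation about a vertex $v$, then $|y-gy|\le L$ for every $y$ on the path. So the path lies in $D(v,\delta)$, and we shrink it radially towards $v$.

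Now let the circle $|z|=e^t$ avoid $f^{-1}(A)$ and surround at least two points of this infinite set. Suppose that its image has length less than $2\pi$. Lifting the homotopy by $f$, we deform the circle in $\C\setminus f^{-1}(A)$ into one component of the preimage of a small disc. Since $f$ is transcendental, this component is simply connected and contains at most one point of $f^{-1}(A)$, see \cite{Ne}. This contradicts the winding numbers of the circle, and proves the first inequality. The second follows from $\mathfrak aV'(t)=\int\varrho^2d\theta$ and the Cauchy--Schwarz inequality.
\end{proof}

For an arbitrary finite set of singular values the same proof, with the spherical metric, gives $V'(t)\ge\kappa'$ for some $\kappa'>0$.

\section{Surgery on tiles}

\begin{lemma}\label{L:ref}
Let $q\equiv1\pmod 6$. There is $K=K(A,q)$ with the following property. For every union $U$ of tiles there is a $K$-quasiregular tiled map $P_{U,q}\colon\C\to\OC$ that equals $P(\zeta)$ outside $U$, and equals $P(q\zeta)$ on each tile of $U$ with no edge on $\partial U$. It has at most $K$ sheets on each tile. If $U$ is $2\pi i$-periodic, then so is $P_{U,q}$.
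\end{lemma}

\begin{proof}
Let $\Delta$ be a tile and $\mathcal E$ a nonempty set of its edges. It is enough to find a quasiregular tiled map on $\Delta$ that equals $P(\zeta)$ on the edges in $\mathcal E$ and $P(q\zeta)$ on the other edges. Indeed, there are finitely many pairs $(\Delta,\mathcal E)$ modulo $\Lambda$, and such maps fit together.

The polygon $q\Delta$ is a union of tiles. If $e=[v,v']$ is an edge of $\Delta$, then $qe$ consists of $q$ edges. The first is the translate of $e$ by $(q-1)v\in\Lambda$. The others split into runs of $k$ edges. If $k=3$, then $P$ maps a run once around $\mathcal L$, and the tiles of $q\Delta$ along the run all cover the same hemisphere. We call the other hemisphere the \emph{cap} of the run. If $k=2$, then $P$ maps a run forth and back along one side of $\mathcal L$, and the cap is the sphere slit along that side.

For each $e\in\mathcal E$ and each run in $qe$, identify the ends of the run and glue its cap to the resulting loop. We obtain a closed disc $\Delta'$, made of finitely many flat tiles, with a tiled map to $\OC$. In $\partial\Delta'$ each side $qe$, $e\in\mathcal E$, has been shortened to its first edge. Map $\partial\Delta$ onto $\partial\Delta'$ affinely on each edge, and extend this to a piecewise linear homeomorphism $\Delta\to\Delta'$. The composition with the tiled map is as required.
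\end{proof}

A sphere slit along a side of $\mathcal L$ is a disc bounded by two copies of that side. A \emph{book with $p$ pages} is a chain of $p$ such discs glued side to side. Attach a book to an edge of a tile $\Delta$, and map $\Delta$ piecewise linearly onto the result. This gives a quasiregular tiled map on $\Delta$ that equals $P$ on $\partial\Delta$ and has exactly $p$ more sheets. Its dilatation depends on $p$.

When either surgery is applied to finitely many tiles, the total mass of $\mu$ changes by an integer. This is because the old and the new map agree on the boundary of the modified region.

\section{A displacement estimate}

\begin{lemma}\label{L:disp}
For every $K$ there are $\alpha\in(0,1)$, $\eta>0$ and $C$ with the following property. Let $D(c_\nu,4s)$ be finitely many disjoint discs, and let $0<\epsilon_\nu\le1$. Let a Beltrami coefficient of norm less than $1$ vanish outside these discs. Suppose that in the $\nu$th disc it is either
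\begin{enumerate}
\item[(i)] of dilatation at most $K$, and supported on a subset of $D(c_\nu,2s)$ of area at most $\epsilon_\nu s^2$, or
\item[(ii)] supported in $D(c_\nu,\epsilon_\nu s)$.
\end{enumerate}
If
$$\Theta:=\sup_{w\in\C}\sum_\nu\frac{\epsilon_\nu^\alpha\,s}{\max(s,|w-c_\nu|)}\le\eta,$$
then the solution $\chi(w)=w+O(1/w)$ of the Beltrami equation satisfies $|\chi(w)-w|\le C\Theta s$ in $\C$.
\end{lemma}

\begin{proof}
Consider first a single disc, allowing radius $3s$ in (i). In case (i), $\chi-w$ is the Cauchy transform of $\bar\partial\chi$, and $\|\bar\partial\chi\|_p\le C(\epsilon s^2)^{1/p}$ for some $p=p(K)>2$, see \cite[Chapter~V]{Ah}. H\"older's inequality gives $|\chi-w|\le C\epsilon^\alpha s$ with $\alpha=1/p$. In case (ii), $\chi$ is univalent outside $D(c,\epsilon s)$ and hence maps this disc into $D(c,2\epsilon s)$. So $|\chi-w|\le3\epsilon s$. In both cases the maximum principle for $(w-c)(\chi(w)-w)$ outside $D(c,3s)$ yields
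$$|\chi(w)-w|\le C\epsilon^\alpha s^2/\max(s,|w-c|).$$

Now add the discs one at a time. Let $\chi'$ be the solution for the discs before the $\nu$th, and assume that $|\chi'-w|\le s/10$. Then $\chi'$ is conformal in $D(c_\nu,4s)$, and its derivative has modulus between $1/2$ and $2$ in $D(c_\nu,2s)$. The next solution is $\chi''\circ\chi'$, where $\chi''$ is the solution for a single disc of the same kind, with centre $\chi'(c_\nu)$ and with $\epsilon_\nu$ at most quadrupled. So the point $\chi'(w)$ is moved by at most $C\epsilon_\nu^\alpha s^2/\max(s,|w-c_\nu|)$. These bounds add up to at most $C\Theta s$. If $\eta$ is small this is at most $s/10$, and the induction continues.
\end{proof}

\section{Atoms and their tree}\label{S:tree}

We first replace $\psi''$ by well-separated heavy atoms.

\begin{lemma}\label{L:atoms}
Let $\psi$ be convex with $\psi'$ unbounded above, and let $m_*,u_0\ge2$. There are numbers $m_l\ge m_*$ and $u_0<t_1<t_2<\dots\to\infty$ such that, with $t_0=0$,
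\begin{equation}\label{E:sep}
t_l-t_{l-1}\ge1/m_l,\qquad t_{l+1}-t_l\ge1/m_l\qquad(l\ge1),
\end{equation}
and $\psi(t)=\sum_l m_l(t-t_l)^++O(t)$.
\end{lemma}

\begin{proof}
After a bounded change we may assume that $\psi$ is smooth. Given $u_{l-1}$, let $u_l$ be the least $u$ for which
$$\int_{u_{l-1}}^u\psi''\ge m_*,\quad\int_{u_{l-1}}^u(x-u_{l-1})\psi''\ge1,\quad\int_{u_{l-1}}^u(u-x)\psi''\ge1.$$
One of these is then an equality, and $u_l\to\infty$. Let $m_l$ and $t_l$ be the mass and the barycentre of $\psi''$ on $[u_{l-1},u_l]$. The last two integrals equal $m_l(t_l-u_{l-1})$ and $m_l(u_l-t_l)$, which gives \eqref{E:sep}.

Up to a linear function, $\psi-\sum m_l(t-t_l)^+$ vanishes together with its derivative at each $u_l$. On $[u_{l-1},u_l]$ it is nonnegative, and it is bounded both by $m_lt$ and by $m_l\min(t_l-u_{l-1},u_l-t_l)$. So it is at most $\max(m_*t,1)$.
\end{proof}

From now on we use the variable $w=1/z$, and put $r_l=e^{-t_l}$. Let $H=1000$. Let $b\ge1000$ be an integer, to be fixed below, and put $s_n=b^{-n}$. Define integers $g_l$ and $J_l$ by
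$$Hs_{g_l}<r_l\le Hs_{g_l-1},\qquad b^{J_l-1}<m_l^3\le b^{J_l}.$$

A \emph{node} of \emph{generation} $n$ and \emph{depth} $j$ is an interval $I=(as_n,(a+1)s_n]$, $a\in\Z$, that contains some $r_l$ with $n=g_l+j$ and $0\le j\le J_l$. All $r_l$ in a node have the same $g_l$. The least $l$ with $r_l\in I$ is the \emph{owner} of $I$. Nodes of depth $0$ are \emph{roots}. By \eqref{E:sep}, the node of depth $J_l$ containing $r_l$ contains no other $r_{l'}$. We call it the \emph{leaf} of $l$, and call all nodes other than leaves \emph{inner}. Under inclusion the nodes form a forest, with finitely many nodes in each generation.

Each node gets a centre $c_I=\rho_Ie^{i\theta_I}$, where $\rho_I$ is the midpoint of $I$. Let $a_I\in\{0,\dots,9\}$ be the residue of $a$ modulo $10$. For a root of generation $n$ put $\theta_I=\pi n+10a_I/H$. For a child $I'$ of a node $I$ of generation $n$ put $\theta_{I'}=\theta_I+10a_{I'}s_{n+1}/\rho_I$. The following facts are immediate.
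\begin{enumerate}
\item[(G1)] If $I$ is a root of generation $n$, then $D(c_I,5s_n)$ lies in
$$S_n=\{Hs_n/2<|w|<2Hs_{n-1},\ |\arg w-\pi n|<1\},$$
and these sectors are pairwise disjoint.
\item[(G2)] If $I'$ is a child of $I$, then $D(c_{I'},4s_{n+1})\subset D(c_I,\frac34s_n)$.
\item[(G3)] The discs $D(c_I,4s_n)$ of generation $n$ are pairwise disjoint, and $|c_I|>Hs_n$.
\end{enumerate}
For (G3), note that two siblings, or two roots, are separated radially if their residues agree, and in angle otherwise.

\section{The construction}\label{S:con}

In this section the numbers of pages $p_l\ge0$ are arbitrary. Each may be chosen at the moment when it is used.

\subsection*{Constants}
Let $C_0$ be an absolute constant such that $2/C_0\le|\xi'(w)/\xi'(c)|\le C_0/2$ whenever $\xi$ is univalent in $D(c,4s)$ and $w\in D(c,s)$. Fix $b\ge1000$ with $b^{1/8}\ge3C_0^2$. Fix $q\equiv1\pmod6$ with $2C_0b\le q\le3C_0b$, and put $\epsilon=1/(100b)$. Below we choose, in this order, a small $\epsilon_1$, a large $R$, an integer $N\equiv1\pmod6$ with $N\ge4bHR$, and a large integer $n_*$. All of them depend only on $A$. We take $u_0$ in Lemma~\ref{L:atoms} so large that $g_1>2n_*$.

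\subsection*{Tails}
A meromorphic function on $\OC\setminus\{0\}$ has a \emph{tail of radius $\rho$} if for $0<|w|<\rho$ it equals $P(\zeta)$ or $P(N\zeta)$. Here $\zeta=\log(1/\xi(w))$, and $\xi$ is univalent in $|w|<\rho$ with $\xi(0)=0$. The tail is \emph{coarse} in the first case and \emph{fine} in the second. We shall construct functions $f_n$ with tails, and we call the tail of $f_n$ \emph{long} if $\rho\ge Hs_{n-1}/2$. We start from $f_0$, rescaled so that its coarse tail is long.

Step $n$ changes $f_n$ to a quasiregular tiled map $F_n$. Then $f_{n+1}=F_n\circ\chi_n^{-1}$, where $\chi_n$ is the quasiconformal map with the Beltrami coefficient of $F_n$, normalized by $\chi_n(0)=0$ and $\chi_n(w)=w+O(1)$ at infinity. Some steps include a \emph{switch}, which changes the kind of tail. Switches occur only when $n_*$ divides $n$. After such a step the tail is to be fine if and only if there is a root with generation in $(n,n+2n_*]$.

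The induction hypotheses are the following.
\begin{enumerate}
\item[(H1)] $f_n$ is tiled and has a tail. The tail is long unless one of the steps $n-n_*+1,\dots,n-1$ included a switch.
\item[(H2)] If $I$ is a node of generation $n$ and depth $j$, then $f_n=P\circ\xi_I$ on $D(c_I,4s_n)$, where $\xi_I$ is univalent and $R_I=s_n|\xi_I'(c_I)|$ satisfies
$$2^jR\le R_I\le Nb^{j/8}.$$
\end{enumerate}

\subsection*{The surgeries of step $n$}
Let $I$ be a node of generation $n$. By Koebe's theorem the tiles near $D(c_I,2s_n)$ have diameter comparable to $s_n/R_I$.

If $I$ is inner, let $U$ be the union of the tiles that meet $\xi_I(D(c_I,\frac32s_n))$, and replace $f_n$ by $P_{U,q}\circ\xi_I$. For large $R$ this changes $f_n$ only in $D(c_I,2s_n)$, and the new map equals $P(q\xi_I)$ on $D(c_I,s_n)$. Its dilatation is at most $K(A,q)$. It is supported on the $O(R_I)$ tiles that meet the circle of radius $\frac32s_n$, and so on a set of area $O(s_n^2/R_I)$.

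If $I$ is the leaf of $l$, insert a book with $p_l$ pages in a tile containing $c_I$.

If a switch is due, the tail is long by (H1). Take the leftmost waist in the $\zeta$-cylinder such that the tiles touching it, and everything to its right, lie in $|w|<\epsilon_1s_n$. By Koebe's theorem these tiles lie in $|w|>\epsilon_2s_n$, where $\epsilon_2=\epsilon_2(A,\epsilon_1)$. Replace $f_n$ on the tail by $P_{U,N}(\zeta)$, where $U$ is the side of the waist on which the map is to be fine. This defines $F_n$.

\subsection*{Displacement}
We apply Lemma~\ref{L:disp} with $s=s_n$. Inner nodes are of type (i) and leaves are of type (ii), both with $\epsilon_\nu=O(2^{-j}/R)$. A switch is of type (ii), with centre $0$ and $\epsilon_\nu=\epsilon_1$. There are at most $Hb^{j+1}$ nodes of generation $n$ and depth $j$, and the moduli of their centres differ by multiples of $s_n$. Therefore
$$\Theta\le\epsilon_1^\alpha+CR^{-\alpha}\sum_{j\ge0}2^{-\alpha j}\log(Hb^{j+1}),$$
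where $C$ does not depend on $N$. We fix $\epsilon_1<1/4$ and $R$ so that the lemma, after subtracting $\chi(0)$, gives
\begin{equation}\label{E:disp}
|\chi_n(w)-w|\le\epsilon s_n,\qquad w\in\C.
\end{equation}

If there is no switch, then $\chi_n$ is conformal in $|w|<(H-2)s_n$, and Schwarz's lemma gives
\begin{equation}\label{E:schw}
|\chi_n(w)-w|\le\epsilon|w|,\qquad|w|<(H-2)s_n.
\end{equation}
If there is a switch, then $\chi_n$ is $K'$-quasiconformal in that disc, with $K'=K(A,N)$. By \eqref{E:disp} and the quasiconformal Schwarz lemma,
\begin{equation}\label{E:mori}
C^{-1}(|w|/s_n)^{K'}\le|\chi_n(w)|/s_n\le C(|w|/s_n)^{1/K'},\qquad|w|\le s_n/2.
\end{equation}

\subsection*{Verification of the hypotheses}
After a switch, $f_{n+1}$ has a tail of radius at least $\epsilon's_n$ by \eqref{E:mori}, where $\epsilon'$ depends only on $A$. In a step without a switch, a tail of radius $\rho$ gives a tail of radius $\frac23\min(\rho,(H-2)s_n)$, by \eqref{E:schw}. So a long tail stays long, and a shorter one gains a factor at least $b/2$ relative to $s_n$ until it is long. This proves (H1) if $n_*$ is large.

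Let $I'$ be a child of a node $I$ of generation $n$. The map $\chi_n$ is conformal in $D(c_I,s_n)$. By (G2) and \eqref{E:disp}, the function $\xi_{I'}=q\,\xi_I\circ\chi_n^{-1}$ is univalent in $D(c_{I'},4s_{n+1})$, and $1/2\le|(\chi_n^{-1})'|\le2$ there. Hence
$$2\le\frac{q}{bC_0}\le\frac{R_{I'}}{R_I}\le\frac{qC_0}{b}\le b^{1/8}.$$

Finally, let $I$ be a root of generation $n+1$. The rule for switches shows that the tail is fine after each of the last two steps divisible by $n_*$ up to and including $n$. So $f_n$ has a long fine tail, and step $n$ has no switch. By (G1) the disc $D(c_I,5s_{n+1})$ lies deep inside this tail, and step $n$ makes no change in it. Put $\xi_I=N\zeta\circ\chi_n^{-1}$. By Koebe's theorem and \eqref{E:disp}, $R_I$ is within a factor $4$ of $Ns_{n+1}/|c_I|$. So $R\le R_I\le N$, and (H2) holds for $n+1$.

\subsection*{The limit}
By \eqref{E:disp} the maps $\chi_{n'}\circ\dots\circ\chi_n$ converge uniformly, as $n'\to\infty$, to a map $\Psi_n$ with
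\begin{equation}\label{E:Psi}
|\Psi_n(w)-w|\le2\epsilon s_n.
\end{equation}
The same bound holds for the finite compositions. Given $\rho>0$, all surgeries from some step $n$ on take place in $|w|<\rho$, and we may assume that $s_n<\rho$. Then $\Psi_n$ is univalent in $|w|>2\rho$, and the functions $f_{n'}$ converge to $f_n\circ\Psi_n^{-1}$ in $|w|>3\rho$. So they converge to a nonconstant meromorphic function $f$ on $\OC\setminus\{0\}$, which is the $z$-plane.

The singular values of $f$ lie in $A$. Indeed, let $D$ be a disc disjoint from $A$, and let $f(z_0)\in D$. By Hurwitz's theorem $z_0$ is not a critical point. The branches of $f_n^{-1}$ that send $f(z_0)$ close to $z_0$ are univalent maps $D\to\C$, and their derivatives at $f(z_0)$ converge. By Koebe's theorem they converge to a branch of $f^{-1}$ on all of $D$.

\section{Volume growth}

From now on $C$ and the constants in $O(\cdot)$ depend only on $A$, unless they come from Lemma~\ref{L:atoms}. In particular they do not depend on $m_*$ or on the numbers $p_l$. For a measure $\sigma$ we write $\sigma(t)=\sigma\{|w|>e^{-t}\}$, and $\|\sigma\|$ is its total variation.

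For a node $I$ of generation $n$ and depth $j$, let $\sigma_I$ be the restriction of $\mu_{F_n}-\mu_{f_n}$ to $D(c_I,2s_n)$. Its total mass $\sigma_I(\C)$ is an integer. By (H2),
\begin{equation}\label{E:mass}
\|\sigma_I\|\le CR_I^2\le Cb^{j/4}\qquad\text{if $I$ is inner}.
\end{equation}
For the leaf of $l$ we have $\sigma_I(\C)=p_l$ and $\|\sigma_I\|\le p_l+1$.

For $n<n'\le\infty$, let $\sigma_I^{n'}$ be the image of $\sigma_I$ under $\chi_{n'-1}\circ\dots\circ\chi_n$, or under $\Psi_n$ if $n'=\infty$. It is supported in $D(c_I,3s_n)$. Define the \emph{background} measures by
$$\beta^n=\mu_{f_n}-\sum_{I\text{ of generation}<n}\sigma_I^n,\qquad\beta=\mu_f-\sum_I\sigma_I^\infty.$$
Then $\beta^n=\mu_{f_n}$ on $|w|<3s_n$. The measure $\beta^{n+1}$ is the image of $\beta^n$ under $\chi_n$, except that a switch first replaces it by $\mu_{F_n}$ in $|w|<\epsilon_1s_n$. So all these measures are positive, and
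\begin{equation}\label{E:beta}
\beta=(\Psi_n)_*\beta^n\qquad\text{on }|w|\ge s_n/2.
\end{equation}
We call $[t_l,t_{l+1}]$, $l\ge0$, the $l$th \emph{gap}.

\begin{lemma}\label{L:back}
We have $\beta(0)\le C$, and $\beta(t+1)-\beta(t)\le C$ for $t\ge0$. The oscillation of $\beta(t)-\kappa t$ on each gap is at most $C$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{E:beta} with $n=0$.

For the second, let $n_*$ divide $n$ and put $n'=n+n_*$. By \eqref{E:schw} and \eqref{E:mori} there is $c>0$ such that $\chi_{n'-1}\circ\dots\circ\chi_n$ maps $D(0,cs_n)$ into $D(0,s_{n'}/2)$. There are no switches strictly between $n$ and $n'$. So \eqref{E:Psi} and \eqref{E:beta} give
$$\beta\{s_{n'}\le|w|\le s_n\}\le\mu_{F_n}\{cs_n\le|w|\le2s_n\}.$$
The last annulus lies in the long tail of $f_n$, and by Koebe's theorem it meets a bounded number of tiles of the $\zeta$-cylinder. On each of them $F_n$ has a bounded number of sheets. This proves the second bound.

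It remains to consider a long gap. Let $n$ and $n'$ be the multiples of $n_*$ with
$$g_l+n_*\le n<g_l+2n_*,\qquad g_{l+1}-3n_*<n'\le g_{l+1}-2n_*,$$
and take $n=0$ if $l=0$. We may assume that $n<n'$. The function $f_n$ has a long coarse tail. The steps $n,\dots,n'-1$ include no switch, and their surgeries belong to atoms $1,\dots,l$, so they take place outside $|w|<5s_n$. Hence $f_{n'}$ has a coarse tail of radius $3s_n$. By Koebe's theorem,
$$\beta^{n'}\{\rho'<|w|\le\rho\}=\kappa\log(\rho/\rho')+O(1),\qquad0<\rho'<\rho\le2s_n.$$
By \eqref{E:Psi} and \eqref{E:beta} the same holds for $\beta$ when $s_{n'}\le\rho'<\rho\le s_n$. The rest of the gap has bounded length, and there we use the second bound.
\end{proof}

For a node $I$ of depth $j$ with owner $l$, put
$$E_I^n(t)=\sigma_I^n(t)-\sigma_I(\C)\mathbf 1_{\{t>t_l\}}.$$
This is the error made by counting the sheets of $I$ as if they were exactly at $t_l$. We have $|E_I^n|\le2\|\sigma_I\|$, and $E_I^n(t)=0$ for $|t-t_l|>b^{-j}$. For $n\le\infty$ let $E^n$ be the sum of $E_I^n$ over the inner nodes of generation less than $n$.

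For $l\ge1$ put $d_l=\min(1,t_{l+1}-t_l)$. Let $j_l\ge0$ be the least integer with $b^{j_l}\ge d_l^{-2}$, and let $\nu_l=g_l+j_l$. Let $\bar E_l$ be the mean of $E^{\nu_l}$ over $[t_l,t_l+d_l]$, and put $\bar E_0=0$.

\begin{lemma}\label{L:err}
For $l\ge1$ we have $|\bar E_l|\le Cd_l^{-1/2}$. For $l\ge0$,
$$\Big|\int_{t_l}^t(E^\infty-\bar E_l)\Big|\le C(1+t-t_l),\qquad t_l\le t\le t_{l+1},$$
and for $t=t_{l+1}$ the right side can be replaced by $C(t_{l+1}-t_l)$.
\end{lemma}

\begin{proof}
The nodes of depth $j$ are disjoint, and in the variable $t$ each has length at least $b^{-j-1}/H$. If $E_I^n$ is nonzero somewhere in the gap, then the owner of $I$ is within $b^{-j}$ of an endpoint of the gap. So at most $C$ nodes of each depth contribute on a given gap. By \eqref{E:mass},
\begin{equation}\label{E:L1}
\int_{t_l}^{t_{l+1}}|E^n|\le C\sum_jb^{j/4}b^{-j}\le C,\qquad n\le\infty.
\end{equation}

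Let $l\ge1$, and consider the nodes that contribute on $[t_l,t_l+d_l]$. Their roots have generations within $1$ of $g_l$. Those of generation less than $\nu_l$ therefore have depth at most $j_l$. Their total variation is at most $Cb^{j_l/4}\le Cd_l^{-1/2}$, which bounds $\bar E_l$.

By \eqref{E:Psi}, from step $\nu_l$ on the mass of these nodes moves by at most $Cb^{-j_l}$ in the variable $t$. This changes their contribution to the integral by at most $Cb^{-3j_l/4}$. The remaining nodes have depth at least $j_l-1$, and they contribute at most $Cb^{-3j_l/4}$ as well. Hence
\begin{equation}\label{E:pred}
\Big|\int_{t_l}^{t_l+d_l}(E^\infty-\bar E_l)\Big|\le Cb^{-3j_l/4}\le Cd_l.
\end{equation}

If the gap has length at least $1$, then $|\bar E_l|\le C$, and both claims follow from \eqref{E:L1}. If it is shorter, then \eqref{E:L1} gives $d_l|\bar E_l|\le C$ and hence the first claim. The second is then \eqref{E:pred}.
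\end{proof}

\section{Proof of Theorem~\ref{T:1}}

Assume (a). By Lemma~\ref{L:low}, $V(t)-\kappa t$ is eventually increasing. By \eqref{E:T}, $T(e^t,f)-\kappa t^2/2$ is within $O(t)$ of an increasing convex function. This is (b).

Assume (b). If $\psi'$ is bounded, then $f_0$ is the required function. Otherwise we apply Lemma~\ref{L:atoms}, with $m_*$ to be fixed below, and carry out the construction of Section~\ref{S:con}. It remains to choose the numbers $p_l$.

At the start of step $\nu_l$ we record
$$e_l=\beta^{\nu_l}(t_l)-\kappa t_l+\bar E_l,\qquad B_l=\lfloor m_1+\dots+m_l-e_l\rfloor,$$
and we put $e_0=B_0=0$. The integer $B_l$ is to be the total number of sheets owned by the first $l$ atoms. Accordingly we let
$$p_l^*=B_l-B_{l-1}-\sum_{I\text{ inner, owned by }l}\sigma_I(\C),\qquad p_l=\max(p_l^*,0).$$
The number $p_l$ is needed at step $g_l+J_l$, and it is known by then. Indeed, the nodes in the sum are ancestors of the leaf of $l$. Also, \eqref{E:sep} gives $d_l,d_{l-1}\ge1/m_l$, so that $\nu_{l-1},\nu_l\le g_l+J_l$. Thus the construction is well defined, and all the estimates above apply to it.

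By \eqref{E:Psi} and \eqref{E:beta} we have $\beta(t_l-1)\le\beta^{\nu_l}(t_l)\le\beta(t_l+1)$. So Lemma~\ref{L:back} shows that
\begin{equation}\label{E:el}
e_l=\beta(t)-\kappa t+\bar E_l+O(1),\qquad t_l\le t\le t_{l+1},\quad l\ge0.
\end{equation}
We use this at $t=t_l$ for both adjacent gaps. Together with Lemma~\ref{L:err} it gives $|e_l-e_{l-1}|\le Cm_l^{1/2}$. By \eqref{E:mass}, the inner nodes owned by $l$ carry at most $Cb^{J_l/4}\le Cm_l^{3/4}$ sheets. Therefore
$$|p_l^*-m_l|\le Cm_l^{3/4}.$$
The constant does not depend on $m_*$. We fix $m_*$ so large that $0\le p_l^*\le2m_l$ for all $l$. Then $p_l=p_l^*$.

For $t_l<t<t_{l+1}$ we now have
$$V(t)=\beta(t)+E^\infty(t)+B_l+\sum_{I\text{ a leaf}}E_I^\infty(t).$$
By \eqref{E:el} and the definition of $B_l$, this becomes
$$V(t)-\kappa t-(m_1+\dots+m_l)=E^\infty(t)-\bar E_l+\sum_{I\text{ a leaf}}E_I^\infty(t)+O(1).$$
Integrate from $0$ to $t$. By Lemma~\ref{L:err} the first two terms on the right contribute $O(t)$. The leaf of $l$ contributes at most $Cm_lb^{-J_l}\le C/m_l$, and it contributes nothing if $t_l>t+1$. By \eqref{E:sep} these terms also add up to $O(t)$. Hence, by \eqref{E:T} and Lemma~\ref{L:atoms},
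$$T(e^t,f)=\frac\kappa2t^2+\sum_lm_l(t-t_l)^++O(t)=c(A)t^2+\psi(t)+O(t).$$
In particular $f$ is transcendental. \qed

\begin{proof}[Proof of Corollary~\ref{C:1}]
Necessity follows from the remark after Lemma~\ref{L:low}. Conversely, given $c>0$, choose four points with $c(A)\le c$. Then apply Theorem~\ref{T:1} to the convex function $\psi(t)+(c-c(A))t^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:2}}

Let $\psi'(t)=\log\log(t+3)$, and suppose that such an $f$ exists. The function $X(t)=V(t)-\kappa t$ is eventually increasing. Comparing $X(t)$ with its means over $[t/2,t]$ and $[t,2t]$, we get $X(t)=\psi'(t)+o(1)$. So $X$ is unbounded, while $X(t+1)-X(t)\to0$.

By Lemma~\ref{L:low},
$$\int_0^{2\pi}(\varrho-1)^2d\theta\le\int_0^{2\pi}(\varrho^2-1)\,d\theta=\mathfrak aX'(t).$$
Hence $\varrho\to1$ in $L^2$ on the annuli between $t$ and $t+1$. On discs of a fixed small radius, the functions $f(e^{\zeta+t})$ therefore cover less than half of the flat area when $t$ is large. They omit three uniformly separated values there, and so they form a normal family. Since the flat area has continuous potentials, every limit as $t\to\infty$ has $\varrho=1$. It is therefore of the form $P(u\zeta+c)$ with $|u|=1$.

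All $A$-points of such a limit have multiplicity $k$. Since $f$ is branched only over $A$, the same is true of all $A$-points of $f$ of large modulus. It follows that
$$h=\Big(\frac{d}{d\zeta}P^{-1}\big(f(e^\zeta)\big)\Big)^k$$
is a single-valued holomorphic function of $z=e^\zeta$ for large $|z|$. We have $|h|=\varrho^k$, and by the convergence above and the maximum principle, $|h|\to1$ uniformly as $z\to\infty$. So $h$ is holomorphic at infinity, and $\varrho=1+O(e^{-t})$. Then $X$ is bounded, a contradiction. \qed

\section{Proof of Theorem~\ref{T:3}}\label{S:order}

Let $P_\tau$ be the Weierstrass function of $\Z+\tau\Z$, and let $A_\tau$ be its set of critical values. The real-linear map with $1\mapsto1$, $i\mapsto\tau$ descends to a quasiconformal map $h_\tau$ of the sphere that takes $A_i$ to $A_\tau$. Its Beltrami coefficient is holomorphic in $\tau$. If $f$ has singular values $A_i$, put
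$$f_\tau=h_\tau\circ f\circ\phi_\tau^{-1},$$
where $\phi_\tau$ is the quasiconformal map fixing $0,1,\infty$ that makes $f_\tau$ meromorphic. This is the family mentioned in the Introduction.

For any nonsingular value $a$, the order of a function in $\mathcal S$ equals the exponent of convergence of its $a$-points. Indeed, by Koebe's theorem for the inverse branches, this exponent is locally constant in $a$, and Borel's theorem applies.

\subsection*{Necessity}
Let $z_n$ be the $a$-points of $f$, in order of increasing modulus. By quasisymmetry, $|\phi_\tau(z_m)|\le C(\tau)|\phi_\tau(z_n)|$ for $m\le n$ and $n$ large. Hence
$$1/\rho(\tau)=\liminf_{n\to\infty}u_n(\tau),\qquad u_n(\tau)=\log|\phi_\tau(z_n)|/\log n.$$
The functions $u_n$ are harmonic by the Ahlfors--Bers theorem \cite[Chapter~V]{Ah}. On each compact set they are positive for large $n$. By Harnack's theorem, $1/\rho$ is the infimum of their finite locally uniform subsequential limits, and these are positive harmonic functions.

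\subsection*{Sufficiency}
Choose a countable subfamily with the same infimum, and list each member infinitely often. This gives positive harmonic functions $u_n$ with $\liminf u_n=1/\rho$. Let $Q_n$ be a compact exhaustion of $\UH$. By the Herglotz formula, $u_n$ is within $1/n$ on $Q_n$ of a finite sum $v_n$ of terms
\begin{equation}\label{E:poisson}
2\pi\lambda\,\frac{\im\tau}{|p+q\tau|^2},\qquad\lambda>0,\quad p,q\text{ coprime integers}.
\end{equation}

Given $\omega=p+qi$, complete it to a basis $\omega,\omega'$ of $\Z+i\Z$. For an integer $L\ge1$, let $\Sigma(\omega,L)$ be the quotient of $\C$ by the maps $\zeta\mapsto\pm\zeta+\Z\omega+2L\Z\omega'$. This is a sphere, which $P_i$ makes into a cover of degree $2L$ branched over $A_i$. It is a flat cylinder with both boundary circles folded. In the conformal structure of parameter $\tau$, its modulus is $L\im\tau/|p+q\tau|^2$. We mark an edge at each end, namely $[0,\frac12]$ and its translate by $L\omega'$.

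The $n$th \emph{block} consists of the spheres $\Sigma(\omega,\lfloor\lambda L_n\rfloor)$, one for each term \eqref{E:poisson} of $v_n$. The numbers $L_n$ are chosen below. We join the spheres of all the blocks into one chain, slitting consecutive spheres along marked edges and gluing crosswise. At the junction that ends block $n$, we insert a book with $\lfloor e^{L_n}\rfloor$ pages into one of the two seams. The result is a topological plane with a tiled map.

It consists of a disc followed by flat cylinders, which alternate with annular \emph{junctions}. Apart from the book, we can take each junction to depend only on the two adjacent vectors $\omega$. We choose the $L_n$ so large that the sum of the moduli of the cylinders diverges. Then the surface is parabolic and defines a function $f$. For $f_\tau$ we may assume that the initial disc contains $0$.

Let $\gamma$ be a core circle of one of the cylinders. Let $m(\gamma)$ be the sum of the moduli, for the parameter $\tau$, of the parts of the cylinders inside $\gamma$. We claim that in the plane of $f_\tau$,
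\begin{equation}\label{E:radius}
2\pi m(\gamma)-C(\tau)\le\log\min_\gamma|z|\le2\pi m(\gamma)+C(\tau)+K_\gamma(\tau),
\end{equation}
where $K_\gamma$ is locally bounded and depends only on the vectors $\omega$ used up to $\gamma$.

By Teichm\"uller's extremal annulus \cite[Chapter~III]{Ah}, the middle term is $2\pi$ times the modulus of the annulus between the initial disc and $\gamma$, up to a bounded error. The lower bound is then Gr\"otzsch's inequality.

For the upper bound, enlarge each junction by fixed collars in the adjacent cylinders, and fix a path across it that avoids the book. An essential closed curve that meets the junction either crosses a collar, or meets this path and leaves a fixed simply connected neighbourhood of it. In both cases it has a definite flat length in the enlarged junction outside the book. Now scale the metric of each cylinder so that its core circles have length $1$. On each enlarged junction add a large multiple of the flat metric, and use the zero metric on the books. Every essential closed curve then has length at least $1$. The area inside $\gamma$ exceeds $m(\gamma)$ by a quantity of the type $K_\gamma$. This proves \eqref{E:radius}.

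Choose $L_n$ inductively, so large that on $Q_n$ the following quantities are at most $L_n/n$: the total modulus of the earlier blocks; the errors in \eqref{E:radius} and the rounding errors for the first $n+1$ blocks; and, in those blocks, the number of sheets per unit modulus of each cylinder and the number of sheets of the junctions without their books. We also require that the cylinders of block $n$ have modulus at least $2$ on $Q_n$.

Fix $\tau$, and let $R_n=\min|z|$ on the last core circle of block $n$. By \eqref{E:radius},
$$\log R_n=L_n(v_n(\tau)+o(1)).$$
The next cylinder begins with an annulus of modulus $1$, which contains a round circle about $0$. By \eqref{E:radius} its radius $r$ also satisfies $\log r=L_n(v_n(\tau)+o(1))$. This circle surrounds the $n$th book, and so at least $\lfloor e^{L_n}\rfloor$ of the $a$-points.

On the other hand, let $R_n<r\le R_{n+1}$. By the lower bound in \eqref{E:radius}, the disc $|z|<r$ contains at most $2e^{L_n}+O(L_n\log r)$ of the $a$-points. Hence the exponent of convergence of the $a$-points of $f_\tau$ equals
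$$\limsup_{n\to\infty}\frac1{v_n(\tau)}=\rho(\tau).$$
The proof is complete. \qed

\end{document}
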